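\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\r{\mathbb{R}}
\def\C{\mathbb{C}}
\def\gm{\mathfrak g}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Embedded elliptic special Weingarten surfaces of minimal type with fixed genus and arbitrarily many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of ends of a complete embedded minimal surface of finite total curvature in $\r^3$ is bounded in terms of its genus. We prove that no such bound holds for elliptic special Weingarten surfaces of minimal type. For every smooth relation $H=f(H^2-K)$ with $f(0)=0$ that is not linear in $H$ and $K$ to infinite order at the origin, we construct complete embedded solutions of finite total curvature with any genus $g\geq8$ and any number $k\geq9$ of ends. Thus the analogues of the Hoffman--Meeks conjecture and of the Meeks--P\'erez--Ros theorem fail for all these relations. We also answer a question of Espinar and Mesa by showing that genus zero with three ends is impossible. It follows that, under their hypotheses, every example other than a plane or a special catenoid has absolute total curvature at least $12\pi$. This value is attained when $f$ is smooth.
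\end{abstract}

{\small\textbf{\textit{Keywords---}} elliptic Weingarten surface, finite total curvature, Hoffman--Meeks conjecture, flux, gluing.}

\section{Introduction}

Embeddedness severely restricts the topology of a complete minimal surface of finite total curvature in $\r^3$. Let $g$ be its genus and $k$ its number of ends. Schoen \cite{Sc} showed that $k=2$ forces the catenoid. L\'opez and Ros \cite{LR}, extending work of Jorge and Meeks \cite{JM}, showed that $g=0$ forces the plane or the catenoid. The Costa--Hoffman--Meeks surfaces \cite{HM} have $k=3$ and any $g\geq1$. The central conjecture of the subject, due to Hoffman and Meeks, is that $k\leq g+2$ always holds; see \cite{HK}. In this direction, Meeks, P\'erez and Ros \cite{MPR} proved that $k$ is bounded by a function of $g$.

We ask how much of this picture depends on the particular equation $H=0$. An oriented surface is an elliptic special Weingarten surface of minimal type, or \emph{$f$-surface}, if its mean and Gaussian curvatures satisfy
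\[
H=f(H^2-K),\qquad f(0)=0,\qquad 4tf'(t)^2<1\quad\text{for }t>0 .
\]
These surfaces obey the maximum principle, but in general they have no variational structure.

Their global study began with Rosenberg and Sa Earp \cite{RS}, and with Sa Earp and Toubiana \cite{ST}, who found the rotational examples, called special catenoids. Fern\'andez, G\'alvez and Mira \cite{FGM} proved Bernstein-type theorems. Barbieri, G\'alvez, Lian and Zhang \cite{BGLZ} determined the asymptotics of embedded ends of finite total curvature and proposed the construction of new complete examples. Benedetti \cite{Be} has since constructed non-rotational ends. Using \cite{BGLZ}, Espinar and Mesa \cite{EM} extended the Jorge--Meeks formula and Schoen's theorem. They classified the embedded examples of absolute total curvature below $8\pi$, and asked whether $(g,k)=(0,3)$ can occur. The picture so far agrees with the minimal case. To our knowledge, no non-rotational complete embedded example of finite total curvature has been published for a relation that is not linear in $H$ and $K$.

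Our main result, Theorem \ref{main}, shows that the two theories are in fact very different. Call $f$ \emph{nonlinear} if it is smooth near $0$ and the relation does not agree to infinite order at the origin with a relation $H=-\beta K$. We prove that \emph{for every nonlinear $f$, every $g\geq8$ and every $k\geq9$, there is a complete properly embedded $f$-surface of finite total curvature with genus $g$ and $k$ ends}. No smallness or sign condition is imposed on $f$. In the opposite direction, Theorem \ref{three} shows that $(g,k)=(0,3)$ never occurs under the hypotheses of \cite{EM}. This raises their gap from $8\pi$ to the sharp value $12\pi$.

The construction exploits the failure of flux balancing. A long piece of a Riemann minimal example carries horizontal flux, so it cannot be closed up by a minimal surface with horizontal ends. On an $f$-surface, the flux can be absorbed by the integral of $2HN$. After a normalization, this integral is to leading order a multiple of the \emph{moment} $\int(-K)^mN\,dA$, for some $m\geq2$. The horizontal part of the moment vanishes on any surface that is invariant under a nontrivial rotation about a vertical axis. We therefore need a less symmetric embedded minimal surface, with only one end going down, on which it does not vanish. We find such a \emph{cap} of genus four, and join two caps by an arbitrarily long chain of catenoids.

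Several tools come from earlier work. Configurations of catenoidal necks, their forces, and their description by polynomials are due to Traizet \cite{Tr,Tr2}. Connected sums along ends appear in Yang \cite{Ya}, and Hauswirth and Pacard \cite{HP} inserted Costa--Hoffman--Meeks surfaces in Riemann's examples. We split the equation by a partition of unity as in \cite{DKW}. The proof of Theorem \ref{three} combines the surface that Montiel and Ros \cite{MR} attach to a Jacobi field with an index count in the style of Hopf; compare \cite{GM}.

\subsection*{Organization of the paper}

Section \ref{pre} normalizes the equation and recalls the linear theory. Section \ref{glue} reduces the gluing problem to finitely many equations. Section \ref{cap} describes the cap and computes its moment. Section \ref{many} proves the main theorem. Section \ref{small}, which can be read independently, treats small total curvature.

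\section{Preliminaries}\label{pre}

Surfaces are smooth and connected, with position vector $X$, unit normal $N$, and $\Delta X=2HN$. We identify the horizontal plane with $\C$ and write $N_h=N_1+iN_2$.

\subsection{Nonlinear relations}

Let $f$ be smooth near $0$. By the implicit function theorem, for small curvatures the relation is equivalent to $H=\Phi(-K)$, with $\Phi$ smooth and $\Phi(0)=0$.

\begin{definition}
The function $f$ is \emph{nonlinear} if it is smooth near $0$ and $\Phi(s)=\beta s+\gamma s^m+O(s^{m+1})$ for some $m\geq2$ and $\gamma\neq0$.
\end{definition}

This holds whenever $f''(0)\neq-2f'(0)^3$, for instance for $f(t)=t/(4+4t)$. It also holds for every $f$ that is real analytic at $0$, unless the relation is $H=-\beta K$ near the origin.

\begin{lemma}\label{normal}
Let $f$ be nonlinear. There are smooth functions $G_\delta$, with $G_\delta(0)=0$ and $G_\delta(s)\to s^m$ in $C^\infty_{loc}$ as $\delta\to0^+$, with the following property. Fix $d>0$ and let $\delta$ be small. If a complete surface satisfies
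\begin{equation}\label{eq}
H=\delta\,G_\delta(-K)
\end{equation}
and has an embedded tubular neighborhood of width $d$, then a parallel surface of a dilation of it is a complete embedded $f$-surface with the same total curvature.
\end{lemma}

\begin{proof}
The parallel surface $X+\beta N$ has curvatures $(H-\beta K)/\Xi$ and $K/\Xi$, where $\Xi=1-2\beta H+\beta^2K$. It is an $f$-surface if $H=\Xi\,\Phi_*(-K/\Xi)$, where $\Phi_*(s)=\Phi(s)-\beta s$. For small curvatures this is equivalent to $H=\Phi_0(-K)$, with $\Phi_0(s)=\gamma s^m+O(s^{m+1})$.

Put $\delta=|\gamma|\varrho^{2m-1}$ and $G_\delta(s)=\Phi_0(\varrho^2s)/(\gamma\varrho^{2m})$. Dilate a solution of \eqref{eq} by $1/\varrho$, and reverse its orientation if $\gamma<0$. The result satisfies $H=\Phi_0(-K)$. It has a tubular neighborhood of width $d/\varrho$, which exceeds $|\beta|$ for small $\delta$. The form $K\,dA$ is preserved by both operations.
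\end{proof}

\subsection{Blocks}

A \emph{block} $M$ is a catenoid or a Costa--Hoffman--Meeks surface, centered at the origin, with horizontal ends, and symmetric under $x_2\mapsto-x_2$. Its ends are graphs $a\log|x|+\mathrm{const}+O(|x|^{-1})$. From top to bottom, the growths $a$ are $(c,-c)$ or $(c,0,-c)$, and we call $c>0$ the \emph{size} of $M$. Each block is invariant under a nontrivial rotation about the vertical axis.

Let $Z$ be the space of Jacobi fields on $M$ that tend to zero at infinity. For the catenoid, $Z$ is spanned by $N_1$ and $N_2$. For the Costa--Hoffman--Meeks surfaces, Nayatani \cite{Na} and Morabito \cite{Mo} proved that the bounded Jacobi fields are spanned by $N_1,N_2,N_3$ and $\langle e_3\times X,N\rangle$. So in that case $Z$ is spanned by $N_1$, $N_2$ and the last of these.

We label the ends by $\sigma$, and write $\epsilon_\sigma e_3$ for their limit normals. Fix the following objects, all compatible with the symmetries of $M$:
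\begin{itemize}
\item a vector field $\xi$ with $\langle\xi,N\rangle>0$, equal to $\epsilon_\sigma e_3$ far out on the end $\sigma$;
\item cutoffs $\chi_\sigma$, supported in that part of the end $\sigma$ and equal to $1$ for $|x|\geq R_0$;
\item a function $\theta\geq0$, $\theta\not\equiv0$, supported in $\{|x|<R_0\}$.
\end{itemize}
Sizes will vary in a compact range, and these objects are transported by scaling.

Let $C^{l,1/2}_{-\mu}$ be the usual scale-invariant H\"older space of functions that are $O(|x|^{-\mu})$. Set
\[
\mathcal X=C^{2,1/2}_{-1/2}\oplus\mathrm{span}\{\chi_\sigma,\ \chi_\sigma\log|x|\},\qquad \mathcal Y=C^{0,1/2}_{-5/2}.
\]
The linearization at $v=0$ of twice the mean curvature of $M+v\xi$ is $\mathcal Lv=(\Delta-2K)(\langle\xi,N\rangle v)$. The operator $\mathcal L:\mathcal X\to\mathcal Y$ is Fredholm, and its range is the $L^2$-annihilator of $Z$; see \cite{PR}. This is the Fredholm alternative on the compactified surface, with free multiples of Dirac masses at the punctures.

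Let $\mathcal X^\perp$ consist of the $v\in\mathcal X$ that are orthogonal to $\ker\mathcal L$ for the measure $\theta\,dA$. By unique continuation, $\int\theta\varphi^2\,dA>0$ for every nonzero $\varphi$ in $Z$ or in $\ker\mathcal L$. Hence
\begin{equation}\label{iso}
\mathcal X^\perp\times Z\to\mathcal Y,\qquad (v,\varphi)\mapsto\mathcal Lv-\theta\varphi,\qquad\text{is an isomorphism.}
\end{equation}

\section{Joining blocks along horizontal sheets}\label{glue}

In this section we only use that $G_\delta(0)=0$ and that the $G_\delta$ are bounded in $C^\infty_{loc}$.

Consider sheets $\sigma=1,\dots,k$, numbered from the top, and put $\epsilon_\sigma=(-1)^{\sigma+1}$. Take finitely many blocks $M_j$ and distinct points $P_j\in\C$. Assign the ends of $M_j$, from top to bottom, to consecutive sheets, and orient $M_j$ so that its limit normal on sheet $\sigma$ is $\epsilon_\sigma e_3$. We assume that any two consecutive sheets are joined by some block. Let $a_{j\sigma}$ be the growths, and put
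\[
\ell_j=\min_{i\neq j}|P_i-P_j|,\qquad \ell=\min_j\ell_j .
\]
Sums involving $j$ and $\sigma$ run over the pairs for which $M_j$ has an end on sheet $\sigma$. Constants may depend on the combinatorial data and on the range of sizes, but not on the points $P_j$.

Let $v_j\in\mathcal X_j$ be small. The end $\sigma$ of $M_j+v_j\xi_j$ is the graph of $e_{j\sigma}+w_{j\sigma}$, where $e_{j\sigma}$ is a constant and
\[
w_{j\sigma}=\hat a_{j\sigma}\log|x|+O(|x|^{-1/2}),\qquad \hat a_{j\sigma}=a_{j\sigma}+O(\|v_j\|).
\]
Given constants $h_\sigma$, the \emph{sheet} $\sigma$ is the graph of
\[
u_\sigma(x)=h_\sigma+\sum_jw_{j\sigma}(x-P_j)
\]
over the complement of the disks $|x-P_j|<R_0$ of its blocks. We write $\hat u_\sigma=h_\sigma+\sum_j\hat a_{j\sigma}\log|x-P_j|$. Near $P_j$, decompose
\[
\sum_{i\neq j}w_{i\sigma}(x+P_j-P_i)=\eta^0_{j\sigma}+\eta_{j\sigma}(x),\qquad \eta_{j\sigma}(0)=0,
\]
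with $\eta^0_{j\sigma}$ constant. The \emph{neck} $j$ is the part $|x|\leq\ell_j/3$ of
\begin{equation}\label{neck}
M_j+\Big(v_j+\sum_\sigma\epsilon_\sigma\chi_\sigma\eta_{j\sigma}\Big)\xi_j,
\end{equation}
translated by $(P_j,t_j)$ for some $t_j\in\r$. On their overlaps, necks and sheets agree up to vertical translations. They therefore define an abstract surface $\Sigma$, on which $H$, $K$, $N$ and $dA$ make sense. It is immersed in $\r^3$ as soon as
\begin{equation}\label{heights}
t_j+e_{j\sigma}=h_\sigma+\eta^0_{j\sigma}\qquad\text{for all }j,\sigma .
\end{equation}

\begin{proposition}\label{reduction}
If $\ell$ is large and $\delta\geq0$ is small, there are $v_j\in\mathcal X_j^\perp$ and $\varphi_j\in Z_j$ with
\[
\|v_j\|+\|\varphi_j\|\leq C(\ell_j^{-1}+\delta),
\]
such that $2H-2\delta G_\delta(-K)$ equals $\theta_j\varphi_j$ on the neck $j$ and vanishes on the sheets. The solution constructed below inherits the symmetries of the data. The $\varphi_j$, $\hat a_{j\sigma}$, $e_{j\sigma}$, and the $v_j$ in $C^2_{loc}$, depend continuously on the positions and sizes.
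\end{proposition}

\begin{proof}
On a graph in sheet $\sigma$ we have $2H-2\delta G_\delta(-K)=\epsilon_\sigma(\Delta u+\mathcal Q(u))$. Here $\mathcal Q$ is a smooth function of $(Du,D^2u)$ which is $O(|Du|^2|D^2u|+|D^2u|^2)$.

Let $\omega$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On each sheet, normalize the functions $\prod_{i\neq j}\omega(|x-P_j|/|x-P_i|)$, with $i$ and $j$ running over its blocks, to a partition of unity $\zeta_{j\sigma}$. Then $\zeta_{j\sigma}=1$ for $|x-P_j|\leq\ell_j/3$. On the support of $\zeta_{j\sigma}$ we have $|x-P_j|\leq2|x-P_i|$ for all such $i$, and $|D^l\zeta_{j\sigma}|\leq C|x-P_j|^{-l}$.

Define a function $\mathcal E_j(v)$ on $M_j$ as follows. For $|x|\leq\ell_j/3$, it is the value of $2H-2\delta G_\delta(-K)$ on \eqref{neck}, minus $\sum_\sigma\epsilon_\sigma\chi_\sigma\Delta\eta_{j\sigma}$. On the end $\sigma$, for $|x|\geq R_0$, it is
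\[
\epsilon_\sigma\big(\Delta w_{j\sigma}(x)+(\zeta_{j\sigma}\mathcal Q(u_\sigma))(P_j+x)\big).
\]
The two definitions agree on the overlap. Suppose that $\mathcal E_j(v)=\theta_j\varphi_j$ for all $j$. Summing over $j$ gives the equation on the sheets. Also, $w_{i\sigma}(\cdot-P_i)$ is harmonic where $\zeta_{i\sigma}=0$. So $\Delta\eta_{j\sigma}=0$ for $|x|\leq\ell_j/3$, which gives the equation on the necks.

We compare $\mathcal E_j(v)$ with the value of $2H-2\delta G_\delta(-K)$ on $M_j+v_j\xi_j$. For $|x|\leq\ell_j/3$ we have $|D^l\eta_{j\sigma}|\leq C\ell_j^{-l}$, $l=1,2$, with the corresponding H\"older bound. So the difference is $O(1/\ell_j)$ on the compact part and $O(|x|^{-3}/\ell_j)$ on the ends. For $|x|\geq\ell_j/3$, both nonlinear terms are $O(|x|^{-4})$, by the property of the support of $\zeta_{j\sigma}$. This is again $O(|x|^{-3}/\ell_j)$. Since $w$ and $\eta$ are affine in $v$, the same bounds hold for the derivative with respect to $v$. Therefore $\mathcal E_j(v)=\mathcal L_jv_j+\mathcal R_j(v)$, with
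\[
\|\mathcal R_j(v)\|_{\mathcal Y}\leq C(\|v_j\|^2+\ell_j^{-1}+\delta),\qquad \|D_v\mathcal R_j(v)\|\leq C(\|v\|+\ell^{-1}+\delta).
\]
By \eqref{iso} and the contraction principle, the system $\mathcal E_j(v)=\theta_j\varphi_j$ has a unique solution in a small fixed ball, and it satisfies the stated estimate. Uniqueness gives the symmetries. The system and the conditions $v_j\in\mathcal X_j^\perp$ pass to $C^2_{loc}$ limits, so uniqueness and the Arzel\`a--Ascoli theorem give the continuity.
\end{proof}

All our configurations will be symmetric under $x_2\mapsto-x_2$, with any Costa--Hoffman--Meeks block placed on the real axis. Since $\langle e_3\times X,N\rangle$ is odd, each $\varphi_j$ is then a combination of the functions $N_1,N_2$ of $M_j$. Put
\[
\Lambda_j=\int_\Sigma\theta_j\varphi_jN_h\,dA\in\C .
\]
The neck is close to $M_j$ on the support of $\theta_j$. Hence $\|\varphi_j\|\leq C|\Lambda_j|$.

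\begin{lemma}\label{flux}
Let $\Gamma$ be a circle of large radius $r$, at distance at least $r/2$ from all the $P_i$. Let $\mathcal I$ index the points inside $\Gamma$. Let $\Sigma_\Gamma$ be the union of the components of the part of $\Sigma$ over the disk that contain these blocks. Then
\[
\sum_{j\in\mathcal I}\Lambda_j=-2\pi\sum_{j\in\mathcal I,\ i\notin\mathcal I}\ \sum_\sigma\frac{\hat a_{j\sigma}\hat a_{i\sigma}}{\bar P_j-\bar P_i}-2\delta\int_{\Sigma_\Gamma}G_\delta(-K)N_h\,dA+O(r^{-3/2}).
\]
\end{lemma}

\begin{proof}
The integral of $2HN$ over $\Sigma_\Gamma$ equals the integral of the outer conormal over its boundary. Let $n$ be the outer normal of $\Gamma$. For the graph of $u=u_\sigma$, the horizontal part of the boundary integral is
\[
\oint_\Gamma\Big(\sqrt{1+|Du|^2}\,n-\frac{\partial_nu\,Du}{\sqrt{1+|Du|^2}}\Big)=\oint_\Gamma\Big(\tfrac12|D\hat u|^2n-\partial_n\hat u\,D\hat u\Big)+O(r^{-3/2}),
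\]
because $Du=D\hat u+O(r^{-3/2})$ and $D\hat u=O(r^{-1})$ on $\Gamma$. As $\hat u$ is harmonic, the last integral is a sum of residues. The residue at $P_j$ is $-2\pi\hat a_{j\sigma}$ times the gradient at $P_j$ of the regular part of $\hat u$. The terms with both indices in $\mathcal I$ cancel in pairs.
\end{proof}

\begin{lemma}\label{embedded}
Assume that \eqref{heights} holds, that all $\varphi_j$ vanish, and that the growths $\alpha_\sigma=\sum_j\hat a_{j\sigma}$ are strictly decreasing in $\sigma$. If $\ell$ is large and $\delta$ is small, then $\Sigma$ is a complete properly embedded solution of \eqref{eq} with finite total curvature. It has a tubular neighborhood whose width is independent of the $P_j$ and of $\delta$.
\end{lemma}

\begin{proof}
The surface is smooth by elliptic regularity. Its ends are graphs with $|D^2u_\sigma|=O(|x|^{-2})$, so it is complete and proper, with finite total curvature.

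Fix a large $R$, and then take $\ell$ large and $\delta$ small. We have $|u_\sigma-\hat u_\sigma|\leq C$, with $C$ independent of $R$. Consider $\hat u_\sigma-\hat u_{\sigma+1}$. A block that meets only one of the two sheets has its bottom end on sheet $\sigma$ or its top end on sheet $\sigma+1$. In both cases the difference tends to $+\infty$ at its center. It also tends to $+\infty$ at infinity. For a block that meets both sheets, the difference is at least $C^{-1}\log R-C$ on the circle $|x-P_j|=R$, by \eqref{heights}. The minimum principle then gives
\[
u_\sigma-u_{\sigma+1}\geq C^{-1}\log R-C
\]
outside all the disks $|x-P_j|<R$.

Over such a disk, the neck is a small perturbation of the embedded surface $M_j\cap\{|x|\leq R\}$, which lies between the extreme heights of its boundary. These heights are within $C$ of the values of its top and bottom sheets on the circle. The remaining sheets are almost constant over the disk. For large $R$ they therefore stay at distance at least $1$ from the neck. Since the curvature is uniformly bounded, the lemma follows.
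\end{proof}

\begin{corollary}\label{costa}
If $f$ is smooth near $0$, then for every $g\geq1$ there is a complete embedded $f$-surface of finite total curvature with genus $g$ and three ends.
\end{corollary}

\begin{proof}
Use a single Costa--Hoffman--Meeks block, so that $\ell=\infty$, and take $G_\delta(s)=\delta^{-2}\Phi(\delta^2s)$. No nonzero element of $Z$ is invariant under both the rotation and the reflection, so $\varphi=0$. Apply Lemma \ref{embedded} and dilate by $1/\delta$.
\end{proof}

\section{A cap with nonzero moment}\label{cap}

From now on $m\geq2$ is fixed.

\subsection{A balanced configuration}

A \emph{cap} consists of seven catenoids, with sizes $c_j$, placed at $Lp_j$ for large $L$. The catenoid $j=0$ joins sheets $1$ and $2$. Three catenoids join sheets $2$ and $3$, and three join sheets $3$ and $4$. The \emph{level} $\sigma(j)$ of a catenoid is its upper sheet. Following \cite{Tr}, define the forces
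\[
F_j=\sum_{i\neq j}\sum_\sigma\frac{a_{j\sigma}a_{i\sigma}}{p_j-p_i}.
\]
They add up to zero, and the configuration is \emph{balanced} if they all vanish.

Take sizes $c_0$, $1$ and $c$ on the three levels, and $p_0=0$. Let the points of levels $2$ and $3$ be, respectively, the roots of the real polynomials
\[
R=z^3+3z^2+r_1z+r_0,\qquad Q=z^3+q_2z^2+q_1z+q_0 .
\]
If the seven points are distinct, a comparison of residues gives
\[
\mathcal F:=\sum_j\frac{F_j}{z-p_j}=\frac{R''}R+c^2\frac{Q''}Q-c_0\frac{R'}{zR}-c\frac{R'Q'}{RQ}.
\]
Thus $zRQ\mathcal F$ is a real polynomial of degree at most $5$, and its six coefficients are linear coordinates on the forces. The constant coefficient is $-c_0r_1q_0$, which forces $r_1=0$. The next equation, from the top coefficient, is $6c^2-9c+6-3c_0=0$. The other four then read
\begin{align*}
c(3-4c)q_2+6(c^2-1)&=0,\\
6c(1-c)q_1-6(c^2-c+1)q_2&=0,\\
3c(3-2c)q_0+6c^2r_0-6(2c^2-2c+1)q_1&=0,\\
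-6(2c-1)(c-1)q_0+2c^2q_2r_0&=0 .
\end{align*}
The solution is
\begin{equation}\label{solution}
\begin{gathered}
c_0=2c^2-3c+2,\qquad q_2=\frac{6(c^2-1)}{c(4c-3)},\qquad q_1=-\frac{6(c^3+1)}{c^2(4c-3)},\\
r_0=-\frac{2(2c-1)(2c^2-2c+1)(c^3+1)}{c^4c_0},\qquad q_0=\frac{2c(c+1)\,r_0}{(2c-1)(4c-3)} .
\end{gathered}
\end{equation}
For $c=\frac12+\varepsilon$, these formulas give $c_0=1+O(\varepsilon)$ and
\begin{equation}\label{half}
r_0=-36\varepsilon+O(\varepsilon^2),\qquad Q=(z+3)^3+\varepsilon(6z^2+18z+9)+O(\varepsilon^2).
\end{equation}
So the roots of $R$ are $\pm\sqrt{12\varepsilon}+O(\varepsilon)$ and $-3+O(\varepsilon)$. The roots of $Q$ are $-3+(-9\varepsilon)^{1/3}+O(\varepsilon^{2/3})$, with the three cube roots. In particular, the seven points are distinct for all but finitely many $c$.

\begin{lemma}\label{config}
For all but finitely many $c\in(\frac43,\frac75)$, the formulas \eqref{solution} and $r_1=0$ define a balanced configuration with the following properties.
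\begin{itemize}
\item[(i)] The growths of the four sheets satisfy $c_0>3-c_0>3c-3>0>-3c$.
\item[(ii)] The derivative of $(F_j)_{j\neq0}$ with respect to $(r_1,c_0,q_2,q_1,q_0,r_0)$ is an isomorphism onto the six-dimensional real space of conjugation-symmetric forces.
\end{itemize}
\end{lemma}

\begin{proof}
The inequalities in (i) amount to $(3+\sqrt5)/4<c<\sqrt2$. The system for the six coefficients is block triangular. Its diagonal entries are $-c_0q_0$, $-3$, $c(3-4c)$, $6c(1-c)$, and a $2\times2$ block of determinant $108c^2(c-1)c_0/(4c-3)$. None of these vanishes.
\end{proof}

\subsection{The moment}

Let $\omega_\sigma(z)=\sum_ja_{j\sigma}/(z-p_j)$. For a catenoid $j$ of level $\sigma$ in a balanced configuration, write
\begin{align*}
\omega_\sigma(p_j+z)&=c_j/z+T_j+A_j^+z+B_j^+z^2+\cdots,\\
-\omega_{\sigma+1}(p_j+z)&=c_j/z-T_j+A_j^-z+B_j^-z^2+\cdots.
\end{align*}
The same $T_j$ appears in both lines because $F_j=0$. Put
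\[
I_n=\int_\r e^{ns}\cosh^{1-4m}s\,ds\qquad(n=1,3,5).
\]
These integrals converge because $m\geq2$. Clearly $I_5>I_3>0$. Integrating the derivative of $e^{2s}\cosh^{2-4m}s$ gives $mI_1=(m-1)I_3$. Define
\begin{gather*}
\begin{split}
W_j={}&I_5\big(A_j^+\overline{B_j^+}+A_j^-\overline{B_j^-}\big)+I_3\big(A_j^+\overline{B_j^-}+A_j^-\overline{B_j^+}\big)\\
&+\frac{3(I_5-I_3)}{4c_j}\,\overline{T_j}\,\big(|A_j^+|^2-|A_j^-|^2\big),
\end{split}\\
\psi=-\frac{3\pi}4(m-1)^2\sum_j\epsilon_{\sigma(j)}\,c_j^{5-2m}\,W_j .
\end{gather*}
By symmetry, $\psi$ is real.

\begin{lemma}\label{moment}
Let $\Sigma_L$, for a sequence $L\to\infty$, be given by Proposition \ref{reduction} with $\delta=0$ for caps whose data $(p_j,c_j)$ converge to a configuration of Lemma \ref{config}. If all $\varphi_j$ vanish, then
\[
L^5\int_{\Sigma_L}(-K)^mN_h\,dA\longrightarrow\psi .
\]
\end{lemma}

\begin{proof}
Where $d=\min_j|x-Lp_j|$, taken over the blocks of a sheet, is at least a fixed multiple of $L$, we have $|K|\leq Cd^{-4}$ and $|N_h|\leq C/L$. This region contributes $O(L^{1-4m})=O(L^{-7})$. It remains to treat the minimal annulus $|x-Lp_j|\leq\rho L$ in each neck, for a small fixed $\rho$. We drop the index $j$, so that $c$ now denotes the size of this neck. We orient the annulus so that $N$ points upward on its upper sheet. This accounts for the factor $\epsilon_{\sigma(j)}$.

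\emph{Step 1: Weierstrass data.} The computation in Lemma \ref{flux} shows that the flux of the annulus has the direction of $(-\overline T/L+o(1/L),\,1)$. Rotate the annulus, by an angle $O(1/L)$, so that its flux becomes vertical. Let $\gm=N_h/(1-N_3)$ be the new Gauss map, and define a holomorphic function $\phi$ by $dx_3=\mathrm{Re}(\phi\,d\gm/\gm)$.

In the coordinate $z=x/L-p_j$, the upper sheet minus a constant converges in $C^2_{loc}$, for $z\neq0$, to a harmonic function. Its differential is $\mathrm{Re}(\omega\,dz)$, where $\omega=c/z+A^+z+B^+z^2+\cdots$; the rotation has removed the term $T$. Hence
\[
\frac{\gm}L\to-\frac2\omega,\qquad \phi\to-\frac{\omega^2}{\omega'}=c\Big(1+\frac{3A^+}cz^2+\frac{4B^+}cz^3+\cdots\Big),
\]
and in the limit $z=-\frac c2\,\gm/L+O((\gm/L)^3)$. The lower sheet is treated by reflecting in a horizontal plane, which replaces $(\gm,\phi)$ by $(1/\bar\gm,\bar\phi)$.

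The function $\gm$ has no zeros or poles on the annulus. Indeed, the compact part is close to a catenoid, and on the rest the slope before rotation is at least $c/(2|x-Lp_j|)$, which exceeds the angle of rotation if $\rho$ is small. By the argument principle, $\gm=e^{s+i\vartheta}$ is a global coordinate. Its range contains $|s|\leq\log(2\kappa L)$ for a small fixed $\kappa$.

The periods close and the flux is vertical. So the Laurent series of $\phi$ has the form
\[
\phi=\phi_0\Big(1+\sum_{|n|\geq2}\lambda_n\gm^n\Big),\qquad\phi_0\in\r .
\]
Cauchy's formula on the circles $|s|=\log(2\kappa L)$ gives $\phi_0\to c$, $|\lambda_n|\leq C(2\kappa L)^{-|n|}$, and
\begin{equation}\label{laurent}
\begin{aligned}
L^2\lambda_2&\to\tfrac34cA^+,& L^3\lambda_3&\to-\tfrac12c^2B^+,\\
L^2\lambda_{-2}&\to\tfrac34c\,\overline{A^-},\qquad& L^3\lambda_{-3}&\to-\tfrac12c^2\,\overline{B^-}.
\end{aligned}
\end{equation}
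For small $\kappa$ we also have $|\phi/\phi_0-1|\leq\frac12$, by the maximum principle.

\emph{Step 2: expansion.} We may restrict to $|s|\leq\log(\kappa L)$, since the rest of the annulus lies in the region treated at the start. Put $\nu=m-1$. We have $-K=|\phi|^{-2}\cosh^{-4}s$ and $dA=|\phi|^2\cosh^2s\,ds\,d\vartheta$. Therefore, in the rotated frame,
\[
(V_h,V_3):=\int(-K)^mN\,dA=\iint|\phi|^{-2\nu}\,(e^{i\vartheta},\sinh s)\cosh^{1-4m}s\,ds\,d\vartheta .
\]
Let $\tau=e^{|s|}/L$, so that $\lambda_n\gm^n=O(\tau^{|n|})$. Expand $(\phi/\phi_0)^{-\nu}$ and its conjugate by the binomial series. The mean over $\vartheta$ of $e^{i\vartheta}|\phi/\phi_0|^{-2\nu}$ is
\[
\nu^2\big(\lambda_2\bar\lambda_3e^{5s}+\lambda_{-3}\bar\lambda_{-2}e^{-5s}\big)+\nu(\nu+1)\big(\lambda_2\lambda_{-3}e^{-s}+\bar\lambda_3\bar\lambda_{-2}e^{s}\big)+O(\tau^6).
\]
The mean of $|\phi/\phi_0|^{-2\nu}$ is a constant plus
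\[
\nu^2\big(|\lambda_2|^2e^{4s}+|\lambda_{-2}|^2e^{-4s}\big)+O(\tau^5).
\]
The constant does not contribute to $V_3$, because $\sinh s$ is odd. Since $4m-1\geq7$, the remainders contribute $O(L^{-6})$ to $V_h$ and $O(L^{-5})$ to $V_3$. Using \eqref{laurent} and $(\nu+1)I_1=\nu I_3$, we obtain
\begin{align*}
L^5V_h&\to-\tfrac{3\pi}4\nu^2c^{3-2\nu}\Big[I_5\big(A^+\overline{B^+}+A^-\overline{B^-}\big)+I_3\big(A^+\overline{B^-}+A^-\overline{B^+}\big)\Big],\\
L^4V_3&\to\tfrac{9\pi}{16}\nu^2c^{2-2\nu}(I_5-I_3)\big(|A^+|^2-|A^-|^2\big).
\end{align*}
In the original frame, the horizontal component is $V_h-\overline TV_3/L+o(L^{-5})$. Summing over the necks proves the lemma.
\end{proof}

\begin{lemma}\label{nonzero}
For every $m\geq2$ there is a configuration as in Lemma \ref{config} with $\psi\neq0$.
\end{lemma}

\begin{proof}
From \eqref{solution},
\[
r_0+4=-\frac{2(c-1)(3c^2-3c+1)}{c^4c_0},
\]
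which is negative for $c>1$. So $R$ has one positive root $p_1$ and two non-real roots. On a small subinterval of $(\frac43,\frac75)$, complex conjugation acts on the seven points by a fixed permutation $\iota$, which fixes $p_0$ and $p_1$. Replace $\overline{T_j}$, $\overline{A_j^\pm}$, $\overline{B_j^\pm}$ by $T_{\iota j}$, $A_{\iota j}^\pm$, $B_{\iota j}^\pm$. This exhibits $\psi$ as an algebraic function of $c$. It suffices to show that some analytic continuation of it is not zero.

Continue along the real axis down to $c=\frac12+\varepsilon$, with small detours around the finitely many exceptional values. For all $c>\frac12$ we have $r_0<0$, so the positive root of $R$ is unique and simple. Hence $p_1$ continues to the root $d\sim\sqrt{12\varepsilon}$ described after \eqref{half}. The permutation $\iota$ exchanges the root near $-d$ with the root of $R$ near $-3$, and it permutes the roots of $Q$.

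The three points near $0$ have mutual distances of order $\varepsilon^{1/2}$, and the four points near $-3$ have mutual distances of order $\varepsilon^{1/3}$. The quantities $T_j$, $A_j^\pm$, $B_j^\pm$ are bounded by the inverse first, second and third powers of the corresponding distance. Every monomial in $W_j$ has total weight five and involves both $j$ and $\iota j$. Hence $W_j=o(\varepsilon^{-5/2})$ for $j\neq0,1$. For $j=0$ we have $T_0=A_0^+=B_0^+=0$, $A_0^-=-6/r_0$ and $B_0^-=-3/r_0$. So $W_0=O(\varepsilon^{-2})$.

Near $p_1$, to leading order, the regular parts of $\omega_2$ and $-\omega_3$ are $-1/z+1/(z+d)$ and $1/(z+d)$. Thus
\[
T_1\sim-\frac1{2d},\quad A_1^+\sim\frac3{4d^2},\quad B_1^+\sim-\frac7{8d^3},\quad A_1^-\sim-\frac1{4d^2},\quad B_1^-\sim\frac1{8d^3}.
\]
It follows that
\[
d^5W_1\to-\tfrac{11}{16}I_5+\tfrac5{16}I_3-\tfrac3{16}(I_5-I_3)=-\tfrac78I_5+\tfrac12I_3<0 .
\]
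All the sizes have nonzero limits. So this term dominates, and the continuation of $\psi$ is unbounded.
\end{proof}

\section{Surfaces with arbitrarily many ends}\label{many}

\begin{theorem}\label{main}
Let $f$ be nonlinear. Suppose that $g=8$ and $k\geq7$, or that $g\geq9$ and $k\geq9$. Then there is a complete properly embedded $f$-surface in $\r^3$ of finite total curvature, with genus $g$ and $k$ ends.
\end{theorem}

\begin{proof}
By Lemma \ref{normal}, it is enough to solve \eqref{eq} for arbitrarily small $\delta$, with a tubular neighborhood of fixed width. Fix a configuration as in Lemma \ref{nonzero}.

\emph{Step 1: the blocks.} From top to bottom, we use a cap, a chain of $n$ single blocks, and a cap turned upside down. We call these the \emph{groups} $0,1,\dots,n+1$. The bottom sheet of each group is the top sheet of the next.

If $g=8$, take $n=k-7$ catenoids. If $g\geq9$, take $n=k-8\geq1$, let the first block of the chain be the Costa--Hoffman--Meeks surface of genus $g-8$, and let the others be catenoids. Each cap has seven necks and four sheets, so it contributes genus four. In both cases $\Sigma$ has genus $g$ and $k$ ends.

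Put $b_0=b_{n+1}=3c$. If $n\geq1$, choose sizes $b_1,\dots,b_n$ for the chain so that the differences $d_i=b_{i+1}-b_i$ satisfy
\[
3c-3>d_0>0>d_1>\dots>d_n>3-3c .
\]
The sheet shared by groups $i$ and $i+1$ has growth $d_i$; for $n=0$ this growth is $0$. A planar middle end in group $1$ lies between the growths $d_0$ and $d_1$. By Lemma \ref{config}(i), the growths of the $k$ sheets are therefore strictly decreasing.

Take two large parameters $L\ll D$, and set
\[
\delta=L^5/D .
\]
Let $0=X_0<X_1<\dots<X_{n+1}$, and let $\mu$ be close to $1$. Place the top cap at the points $\pm Lp_j$, the block $i$ of the chain at $DX_i$, and the bottom cap at $DX_{n+1}\pm\mu Lp_j$. Changing one of the two signs amounts to reflecting that cap in a vertical plane, which reverses its moment. Choose the signs so that the limit in Lemma \ref{moment} is $-|\psi|$ for the top cap and $\mu^{-5}|\psi|$ for the bottom cap.

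There are two sets of unknowns. The vector $y'$ consists, for each cap separately, of the six variables in Lemma \ref{config}(ii) and of conjugation-symmetric variations of the sizes within levels $2$ and $3$. The sum of the sizes on each of these levels is kept fixed. The vector $y''$ is $(X_1,\dots,X_{n+1},\mu)$. Apply Proposition \ref{reduction}. Below, $o(1)$ denotes a quantity that tends to zero, uniformly in $(y',y'')$ on a small ball, when first $D\to\infty$ and then $L\to\infty$.

\emph{Step 2: the equations inside the caps.} Lemma \ref{flux}, applied to a circle of radius $\ell_j/4$ about one catenoid of the top cap, gives
\[
\pm L\Lambda_j=-2\pi\overline{F_j}+o(1).
\]
For a catenoid of level $\sigma$, the conditions \eqref{heights} can be met by a choice of $t_j$ exactly when
\[
h_\sigma-h_{\sigma+1}=\Theta_j:=e_{j\sigma}-e_{j,\sigma+1}-\eta^0_{j\sigma}+\eta^0_{j,\sigma+1}.
\]
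The groups form a chain. Hence all of \eqref{heights} can be solved once $\Theta_j$ is the same for the three catenoids in each of the levels $2$ and $3$ of each cap. We have $\eta^0_{j\sigma}=\sum_{i\neq j}\hat a_{i\sigma}\log|P_j-P_i|+O(1)$. So, for $j$ and $j'$ on the same level,
\[
(\Theta_j-\Theta_{j'})/\log L=2(c_j-c_{j'})+o(1).
\]
The same formulas hold for the bottom cap, with $\mu L$ in place of $L$.

Let $\mathcal G'$ collect, for both caps, the normalized $\Lambda_j$ with $j\neq0$ and the independent normalized differences $\Theta_j-\Theta_{j'}$. Taking the symmetry into account, $\mathcal G'$ has as many real components as $y'$. We have shown that
\begin{equation}\label{G1}
\mathcal G'=\mathcal G_0'(y')+o(1).
\end{equation}
By Lemma \ref{config}(ii), the map $\mathcal G'_0$ has a nondegenerate zero $y'_*$ at the chosen configuration.

\emph{Step 3: the equations along the chain.} Let $\Lambda^{(i)}$ be the sum of the $\Lambda_j$ in group $i$. It is real by symmetry. Put
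\[
\tau_i=\frac{b_ib_{i+1}}{X_{i+1}-X_i}\quad(0\leq i\leq n),\qquad\tau_{-1}=\tau_{n+1}=0 .
\]
Apply Lemma \ref{flux} to a circle $\Gamma_i$ about group $i$, whose radius is a small fixed multiple of $D$. This gives
\begin{equation}\label{chain}
D\Lambda^{(i)}=2\pi(\tau_{i-1}-\tau_i)-2L^5\int_{\Sigma_{\Gamma_i}}G_\delta(-K)N_h\,dA+o(1).
\end{equation}
In particular $\Lambda^{(i)}\to0$ as $D\to\infty$ with $L$ fixed.

For $1\leq i\leq n$, the corresponding $v_j$ is $O(D^{-1}+\delta)$. By dominated convergence, as $D\to\infty$ the integral in \eqref{chain} tends to $\int(-K)^mN_h\,dA$ over the block. This is zero by rotational symmetry.

Now consider a cap, at points where $\mathcal G'=0$. Six of its seven $\Lambda_j$ vanish, and their total tends to zero. So all its $\varphi_j$ tend to zero as $D\to\infty$. Along any subsequence on which the unknowns converge, its $v_j$ converge to the solution given by Proposition \ref{reduction} for the cap alone, with $\delta=0$ and all $\varphi_j=0$. The integral in \eqref{chain} converges to the moment of this minimal surface. By \eqref{G1}, we also have $y'=y'_*+o(1)$. So Lemma \ref{moment} applies.

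Writing $\mathcal G''=(D\Lambda^{(i)})_{i=0}^{n+1}$, we conclude that
\begin{equation}\label{G2}
\mathcal G''=\mathcal G''_0(y'')+o(1)\qquad\text{on the set }\{\mathcal G'=0\},
\end{equation}
where
\[
\mathcal G''_0=2\big(|\psi|-\pi\tau_0,\ \pi(\tau_0-\tau_1),\ \dots,\ \pi(\tau_{n-1}-\tau_n),\ \pi\tau_n-\mu^{-5}|\psi|\big).
\]
Since $\psi\neq0$, this map has a nondegenerate zero $y''_*$, given by $\tau_0=\dots=\tau_n=|\psi|/\pi$ and $\mu=1$.

\emph{Step 4: conclusion.} Fix a small closed ball about $(y'_*,y''_*)$. We require that $(\mathcal G_0',\mathcal G_0'')$ be a diffeomorphism on it, and that the growths of the sheets remain strictly ordered there. By Tietze's theorem, the restriction of $\mathcal G''-\mathcal G''_0$ to the closed set $\{\mathcal G'=0\}$ extends to a continuous function $\mathcal T$ on the ball with the same bound.

Fix $L$ large, and let $D$ be sufficiently large. By \eqref{G1} and \eqref{G2}, the continuous map $(\mathcal G',\mathcal G_0''+\mathcal T)$ is uniformly close to $(\mathcal G'_0,\mathcal G''_0)$. It therefore has degree $\pm1$ at the origin, and so it has a zero. At this zero $\mathcal G'=0$, and hence also $\mathcal G''=0$.

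Thus all $\Lambda_j$ vanish, all $\varphi_j$ vanish, and \eqref{heights} can be satisfied. The growths $\alpha_\sigma$ differ from the ordered ones by $O(L^{-1}+\delta)$, so Lemma \ref{embedded} applies. As $D\to\infty$ we have $\delta\to0$, while the width of the tubular neighborhood stays fixed. Lemma \ref{normal} completes the proof.
\end{proof}

\section{Classification for small total curvature}\label{small}

In this section $f\in C^1([0,\infty))$, $f(0)=0$ and $\sup_t4tf'(t)^2<1$. The standing assumptions of \cite{EM} are these together with $f\geq0$. Under them, the ends of a complete embedded $f$-surface of finite total curvature are parallel, and after a rotation each is a graph with
\begin{equation}\label{ends}
u=a\log|x|+b+O(|x|^{-1/2}),\quad Du=O(|x|^{-1}),\quad D^2u=O(|x|^{-2}).
\end{equation}
See \cite[Theorem 1.3]{BGLZ}, \cite[Theorem 2.9]{EM} and the proof of \cite[Lemma 4.9]{EM}.

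We use the following facts about planar quasiregular maps \cite{AIM}. Such a map is a holomorphic function composed with a quasiconformal homeomorphism. Quasiconformal homeomorphisms are locally quasisymmetric and bi-H\"older.

\begin{theorem}\label{three}
There is no complete immersed $f$-surface of genus zero with three ends, all of which are graphs satisfying \eqref{ends} over exterior domains of the horizontal plane.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is such a surface, and let $\overline\Sigma$ be the sphere obtained by adding the three punctures. Uniform ellipticity gives $C^{-1}|\kappa_1|\leq|\kappa_2|\leq C|\kappa_1|$ and $K\leq0$ for the principal curvatures. So $N$ is quasiregular, and it extends to a branched covering $\overline\Sigma\to\mathbb S^2$. A zero of $K$ in $\Sigma$ is a branch point, since the leading Taylor term of the height over the tangent plane is a harmonic polynomial of degree at least $3$.

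For a generic unit vector $n$, the form $d\langle X,n\rangle$ has index $-1$ at each point where $N=\pm n$, and index $2$ at each puncture. By the Poincar\'e--Hopf theorem, $N$ has degree $2$. It therefore has exactly two branch points, both simple. Let $E$ be the set of punctures and branch points.

\emph{Step 1: an auxiliary surface.} Let $J=\langle e_3\times X,N\rangle$. On $\overline\Sigma\setminus E$, define $Y=\nabla J+JN$, using the round metric pulled back by $N$. Then $dY=\nabla^2J+J\,\mathrm{Id}$ is tangent to the sphere.

The function $J$ is the derivative of the support function $h$ of $\Sigma$ under rotations about the vertical axis. The eigenvalues of $\nabla^2h+h\,\mathrm{Id}$ are $-1/\kappa_i$. Differentiating the equation $\mathcal W(\kappa_1,\kappa_2):=H-f(H^2-K)=0$ along the rotations gives, in a principal frame,
\[
\sum_i\frac{\partial\mathcal W}{\partial\kappa_i}\,\kappa_i^2\,(\nabla^2J+J\,\mathrm{Id})_{ii}=0 .
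\]
The two coefficients are positive and have bounded ratio.

Near any $x\in\overline\Sigma$, use Euclidean coordinates in which $N(x)$ is the third basis vector. Write $N=(p,1)/\sqrt{1+|p|^2}$ and $\hat J=J/N_3$. Then
\[
Y=(Y_h,Y_3)=(D_p\hat J,\ \hat J-p\cdot D_p\hat J),
\]
and $\hat J$ solves a uniformly elliptic equation $a^{ij}\hat J_{p_ip_j}=0$. Hence $\overline{Y_h}$ is a quasiregular function of $p$.

On an end, $\hat J=\pm\partial_\vartheta u$, where $\vartheta$ is the polar angle. This tends to zero, by interpolation in \eqref{ends}. If $Y$ were constant on an open set, it would be a constant $a$ everywhere. Then $J=\langle a,N\rangle$, and $a$ would be horizontal because $J\to0$ at the ends. So $\Sigma$ would be a surface of revolution, which is impossible with three ends. Thus $Y$ is nowhere locally constant.

Wherever $Y_h$ is locally injective, $Y_3$ is a $C^1$ function of $Y_h$ with gradient $-p$. To see this, integrate $dY_3=-p\cdot dY_h$ along a segment $[p,p']$. The error in the linear approximation is at most $|p'-p|$ times the diameter of $Y_h([p,p'])$. By quasisymmetry, this is at most $C|p'-p|\,|Y_h(p')-Y_h(p)|$.

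\emph{Step 2: local behavior.} Let $x\in E$, and take a local coordinate with $p=\zeta^e$, where $e\in\{1,2\}$ is the local degree of $N$. The function $\hat J$ is continuous at $x$ and has no local extremum there. At a puncture, this holds because $\partial_\vartheta u$ has mean zero on circles. At a point of $\Sigma$, it follows from the strong maximum principle, since $\hat J$ is a quotient of two solutions of the linearized equation.

The interior gradient estimate \cite[Theorem 12.4]{GT} gives $|Y_h|\leq C/|p|$. So $\overline{Y_h}$ has a removable singularity or a pole at $x$. Consequently, at every $x\in\overline\Sigma$, up to an additive constant and an orientation-preserving change of coordinate, $\overline{Y_h}$ is $\zeta^l$ for some integer $l=l(x)\neq0$. Poles occur only in $E$. By compactness, $l=1$ except at finitely many points.

Suppose that $l<0$. Then $d\hat J=\mathrm{Re}(\overline{Y_h}\,dp)$ has no zeros near $x$, and its index at $x$ is $1-l-e$. The gradient flow of $\hat J$ has no closed orbits. It has no elliptic sectors at $x$, because $\hat J$ is continuous there. It has a hyperbolic sector, because otherwise $x$ would be an extremum. Bendixson's formula \cite[Chapter VII, \S9]{Ha} then shows that the index is at most $0$. Hence $e=2$ and $l=-1$. So poles are simple, and they occur only at the two branch points.

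\emph{Step 3: the count.} Away from a finite set $E'\supset E$, the map $Y$ parametrizes a $C^1$ immersed surface with normal $N$. Choose $n$ with $\pm n\notin N(E')$, and consider the continuous form $d\langle Y,n\rangle$ on this surface.

Its zeros are the four points where $N=\pm n$. Each has index $-1$, because the gradient $-p$ of $Y_3$ is an orientation-reversing local homeomorphism of $Y_h$. Near $x\in E'$ the form equals $(n_h-n_3p)\cdot dY_h$, with $n_h\neq0$, so its index there is $1-l(x)$. This is at most $2$ at each of the two branch points, and at most $0$ elsewhere. The Poincar\'e--Hopf theorem gives
\[
2=\chi(\overline\Sigma)\leq-4+2+2=0,
\]
a contradiction.
\end{proof}

\begin{corollary}
Let $f$ satisfy the standing assumptions of \cite{EM}. A complete embedded $f$-surface with $\int|K|\,dA<12\pi$ is a plane or a special catenoid. If $f$ is also smooth near $0$, the finite values of $\int|K|\,dA$ attained by complete embedded $f$-surfaces are exactly the numbers $4\pi d$, with $d\geq0$ an integer and $d\neq2$.
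\end{corollary}

\begin{proof}
By \cite[Theorem 3.1]{EM}, $\int|K|\,dA=4\pi(g+k-1)$. So the bound gives $g+k\leq3$. If $k=1$, the surface is a plane by \cite[Corollary 2.10]{EM}. If $k=2$, it is a special catenoid by \cite[Theorem 4.10]{EM}. The remaining case $(g,k)=(0,3)$ is excluded by Theorem \ref{three}. The values $0$ and $4\pi$ are attained by the plane and the special catenoids. The values $4\pi(g+2)$, $g\geq1$, are attained by Corollary \ref{costa}.
\end{proof}

\begin{remark}
We have not proved a full L\'opez--Ros theorem: genus zero with $k\geq4$ ends remains open. We do not know the least genus for which the number of ends is unbounded; Theorem \ref{main} shows that it is at most $8$. Finally, the construction says nothing about the linear relations $H=-\beta K$, for which the moment $\int KN\,dA$ of every cap vanishes.
\end{remark}

\end{document}
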